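\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\rig}{\mathrm{rig}}

\begin{document}

\title{A short proof of functorial destackification}
\author{Claude}
\date{Autonomous unpublished manuscript}

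\begin{abstract}
We give a short proof of the divisorialification and destackification theorems
of Bergh and Rydh for smooth tame stacks, over an arbitrary base and with the
same functoriality. Divisorialification is deduced from the flattening
stratification of the inertia, without linear charts or cotangent complexes.
Destackification is then reduced to one toric computation, which globalizes
because its centers are fixed loci of cyclic groups. Bergh's theorem for
abelian stabilizers is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

We begin with an informal description of the problem. A smooth tame stack $X$,
such as the quotient of a smooth variety by a finite group of invertible order,
usually has a singular coarse space. To \emph{destackify} $X$ is to modify it,
by blowing up smooth centers and taking roots of smooth divisors, until it
becomes a gerbe over a root stack of a smooth space. Bergh \cite{Ber} showed
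that this can be done functorially when the stabilizers are diagonalizable.
Bergh and Rydh \cite{BR} reduced the general case to that one by a preliminary
sequence of ordinary blow-ups, called \emph{divisorialification}. In this
article we give simpler proofs of both steps.

\subsection*{Main results}
The following statements are Theorems~A and~B of \cite{BR}, in the relative
generality in which they are proved there. A \emph{standard pair} over $S$ is a
smooth stack of finite presentation with an ordered simple normal crossings
divisor. A stack is \emph{tame over} $T$ if its inertia over $T$ is finite with
linearly reductive fibers. The remaining terms are explained in
Section~\ref{S:prelim}.

\begin{theoremalpha}[Divisorialification]\label{T:A}
Let $(X,D)$ be a standard pair over an algebraic stack $S$, with $X$ tame and of
relative dimension at most $d$ over $S$. There is a sequence
$(Y,E)\to\dots\to(X,D)$ of at most $d$ smooth ordinary blow-ups such that
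$(Y,E)$ is divisorial. In particular, $Y$ has a total rigidification
$Y_{\rig/S}$, whose stabilizers over $S$ are diagonalizable, and trivial away
from the image of $E$.

The sequence is functorial for all base changes $S'\to S$, for smooth morphisms
$X'\to X$ that preserve stabilizers over $S$, and for tame gerbes $X'\to X$.
\end{theoremalpha}

\begin{theoremalpha}[Destackification]\label{T:B}
Let $(X,D)$ be a standard pair over a quasi-compact algebraic stack $S$, with
$X$ tame over an algebraic $S$-stack $T$. There is a sequence
$(Y,E)\to\dots\to(X,D)$ of smooth stacky blow-ups such that
\begin{enumerate}
\item the coarse pair $(Y_{\cs/T},E_{\cs/T})$ is a standard pair over $S$;
\item $Y$ has a total rigidification $Y_{\rig/T}$, and this is an iterated root
stack of $Y_{\cs/T}$ in the components of $E_{\cs/T}$.
\end{enumerate}
The sequence is functorial for all base changes $S'\to S$, for smooth morphisms
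$X'\to X$ that preserve stabilizers over $T$, and for tame gerbes $X'\to X$.
\end{theoremalpha}

The proofs use the foundational facts listed in Section~\ref{S:prelim} and the
dictionary between toric stacks and fans. We do not discuss the independent
theorem of \cite{BR} on stabilizers of positive dimension.

\subsection*{Comparison with the original proofs}
Our algorithm for Theorem~\ref{T:A} is that of \cite{Ber,BR}, and the idea of
measuring stackiness relative to the line bundles of the divisor is taken from
\cite{BR}. There the invariant is defined by the cotangent complex and is
controlled by a computation in the $K$-theory of classifying stacks. The centers
are constructed in linear charts, and are glued by noetherian approximation and
deformation theory. We need none of these steps. Our centers are defined
globally, as pieces of the flattening stratification of the inertia. They are
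smooth by an averaging argument, and the invariant is their codimension. Its
semi-continuity is deduced from the fact that it drops under blowing up.

For Theorem~\ref{T:B}, Bergh and Rydh invoke the main theorem of \cite{Ber}. We
borrow two ideas from Bergh's proof: counting the coordinates that are not
\emph{independent}, and the subdivision procedure of his Algorithm~A, which
makes exceptional divisors independent. The difficulty in \cite{Ber} is that
coordinate hyperplanes which are not components of $D$ depend on the chart. It
is overcome by a toroidal index and several auxiliary invariants and algorithms.
We show that the subdivision procedure can be applied to all coordinates at
once, because each center it produces is the fixed locus of an explicit cyclic
group (Lemma~\ref{L:cyclic}). The additional invariants and algorithms are then
unnecessary.

\subsection*{Related work}
Abelianization by blow-ups in characteristic zero appears in \cite{Bat,RY}, and
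a version for orbifolds is given in \cite{AB}. Buonerba \cite{Buo} uses the fact
that the order of the stabilizer drops relative to the exceptional divisor,
which is the first half of Lemma~\ref{L:blowup}. Stratifying a stack by
flattening its inertia is standard; see \cite[Corollary~8.4]{Ryd16}.

Lowering multiplicities by subdividing at points of a fundamental
parallelepiped goes back to \cite{KKMS}. The principle that suitable
subdivisions are independent of the toric chart is due to W{\l}odarczyk
\cite{Wlo03,Wlo20}, and an instance for weighted blow-ups occurs in \cite{Buo}.
Lemma~\ref{L:cyclic} is an elementary instance that holds over any base. A
destackification theorem for toroidal stacks is proved in \cite{ATW}. A more
efficient version of Bergh's algorithm, due to Rosenblad and using weighted
blow-ups, is reported in \cite[\S5.1]{AQS}; we know it only from that account.

\subsection*{Outline}
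Section~\ref{S:prelim} fixes the terminology. In Section~\ref{S:codim} we study
the strata of the inertia, and in Section~\ref{S:div} we prove
Theorem~\ref{T:A}. Section~\ref{S:charts} attaches a toric model to each point
of the resulting stack. These models are treated in Section~\ref{S:toric}, and
Theorem~\ref{T:B} is proved in Section~\ref{S:destack}.

\section{Preliminaries on stacks and standard pairs}\label{S:prelim}

Algebraic stacks are as in \cite{SP}. Throughout, $X\to T\to S$ are morphisms of
algebraic stacks such that $X$ is smooth over $S$ and tame over $T$. We write
$I=I_{X/T}$ and call its fibers the \emph{stabilizers}. The finite morphism
$I\to X$ is of finite presentation, since $X\to T$ is locally of finite type. A
morphism $f\colon X'\to X$ \emph{preserves stabilizers} if $I_{X'/T}\to f^*I$ is
an isomorphism.

\subsection{Tame stacks}
We use the following general facts.
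\begin{enumerate}
\item[(P1)] There is a relative coarse space $\pi\colon X\to X_{\cs/T}$, with
$X_{\cs/T}$ representable over $T$. The map $\pi$ is a separated, quasi-compact
universal homeomorphism with $\pi_*\sO=\sO$, and its formation commutes with
flat base change \cite{KM,Ryd13}. In particular, $X_{\cs/T}$ is quasi-compact
and quasi-separated over $S$ if $X$ is.
\item[(P2)] The functor $\pi_*$ is exact on quasi-coherent sheaves
\cite[Theorem~3.2]{AOV}. Hence the coarse space of a closed substack $V(\ia)$ is
its schematic image $V(\pi_*\ia)$.
\item[(P3)] If $I$ is flat, then $\pi$ is a gerbe \cite[Tag~06QJ]{SP}. It is
then smooth of relative dimension zero and has flat diagonal.
\item[(P4)] An \'etale morphism between stacks with finite absolute inertia that
preserves absolute stabilizers is the pull-back of the induced morphism of
coarse spaces, and the latter is \'etale \cite[Proposition~6.7]{Ryd13}.
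\item[(P5)] Subgroups, quotients and extensions of finite linearly reductive
group schemes over a field are linearly reductive \cite[\S2]{AOV}.
\end{enumerate}
In the situation of (P3), averaging over $I$ projects each quasi-coherent sheaf
$\sF$ onto its subsheaf of invariants $\pi^*\pi_*\sF$, compatibly with base
change. Indeed, locally $X=\B G$, and (P2) applied to the surjection
$\sO(G)^\vee\to\sO$ gives an invariant integral of mass one. This integral is
unique, so the local projectors glue.

\subsection{Patches}
Choose smooth morphisms $S'\to S$ and $M\to X_{\cs/T}\times_SS'$, where $S'$ is
an affine scheme and $M$ is a scheme. We call $X\times_{X_{\cs/T}}M$ a
\emph{patch} of $X$. It is smooth over $S'$, its coarse space is $M$, and its
absolute inertia is the pull-back of $I$. Open substacks of patches are patches,
and the patches with $M$ affine form a smooth cover of $X$.

\subsection{Standard pairs and stacky blow-ups}
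Put $\Theta=[\A^1/\Gm]$. A \emph{standard pair} $(X,D)$ consists of a stack $X$
of finite presentation over $S$ and effective Cartier divisors $D^1,\dots,D^n$
such that the induced morphism $X\to S\times\Theta^n$ is smooth. The
\emph{components} $D^i$ may be empty or disconnected. The components of
$D_{\cs/T}$ are their schematic images in $X_{\cs/T}$.

A \emph{smooth ordinary blow-up} has a center $Z$ such that
$Z\cap\bigcap_{i\in J}D^i$ is smooth over $S$ for every $J$, including
$J=\emptyset$. The new divisor consists of the strict transforms of the $D^i$,
followed by the exceptional divisor. A \emph{smooth stacky blow-up} is either
such a blow-up or the $r$th root stack of some $D^i$, in which case $D^i$ is
replaced by its root. Both operations give standard pairs that are tame over
$T$.

A construction of blow-up sequences is \emph{functorial} for a morphism if it
commutes with pull-back along it, up to steps with empty center. Such steps may
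add empty components, so our constructions will ignore empty components.

\subsection{Rigidifications}
A \emph{rigidification} of $X$ over $T$ is a gerbe $X\to X'$ over $T$. It is
\emph{total} if $I_{X/X'}$ contains every flat subgroup of $I$.

\begin{definition}
For a standard pair $(X,D)$, let $K=I_{X/T\times\Theta^n}$. This is the kernel
of the homomorphism $I\to\Gm^n\times X$ given by the action on the line bundles
$\sO(D^i)$. The pair is \emph{divisorial} if $K$ is flat over $X$, and
\emph{faithful} if $K$ is trivial.
\end{definition}

The action on $\sO(D^i)$ is trivial outside $D^i$. Thus the stabilizers of a
faithful pair are diagonalizable, and trivial outside $D$.

\begin{lemma}\label{L:rig}
\leavevmode
\begin{enumerate}
\item A smooth stacky blow-up of a faithful pair is faithful.
\item A divisorial pair is the pull-back of a faithful pair along a gerbe.
\item A gerbe over a faithful pair is the total rigidification of its source.
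\end{enumerate}
\end{lemma}
\begin{proof}
(1) Locally on $X$, the pull-back of $D^i$ is a sum of components of the new
divisor. So an element of the new kernel maps into $K$, and hence to the
identity of $I$. It is then trivial, because a blow-up is representable over $X$
and a root stack is representable over $X\times\Theta$.

(2) By (P3), $X$ is a gerbe over $X'=X_{\cs/T\times\Theta^n}$. Hence $X'$ is
smooth over $S\times\Theta^n$, and its inertia over $T$ pulls back to $I/K$.

(3) In a flat subgroup of $I$, the part lying over $X\smallsetminus D$ is
schematically dense. So the subgroup maps trivially to $\Gm^n$ and lies in $K$,
which is the inertia of the gerbe.
\end{proof}

\section{Inertia strata and their codimension}\label{S:codim}

In this section no divisor is given. For each $r$, the Fitting ideals of the
finitely presented $\sO_X$-module $\sO_I$ define a locally closed substack of
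$X$, locally of finite presentation. A morphism to $X$ factors through it if and
only if the pull-back of $I$ is locally free of rank $r$ \cite[Tag~05P8]{SP}. We
call these substacks the \emph{strata} of $X$ over $T$. They partition $|X|$.

\begin{proposition}\label{P:smooth}
Every stratum $Z$ is smooth over $S$. At a geometric point of $Z$, the
stabilizer fixes no non-zero normal vector to $Z$.
\end{proposition}
\begin{proof}
We may assume that $S$ is affine, that $X$ is a patch with affine coarse space
$\pi\colon X\to M$, and that $Z=V(\ia)$ is closed. By (P2) and (P3), $Z$ is a
gerbe over $Z_\cs=V(\pi_*\ia)$. We claim that $F:=\pi_*(\ia/\ia^2)$ is zero.

Averaging gives a surjection $\ia/\ia^2\to F\otimes_{\sO_{Z_\cs}}\sO_Z$. It
defines a square-zero thickening $Z\subset Z'\subset X$ with ideal
$F\otimes\sO_Z$. By (P2), the thickening $Z_\cs\subset Z'_\cs$ has ideal $F$.
Thus $Z'\to Z'_\cs$ reduces modulo $F$ to the gerbe $Z\to Z_\cs$, and it is flat
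by the local criterion of flatness. Its diagonal is flat modulo $F$, and hence
flat by the fiberwise criterion \cite[Tag~06A5]{SP}. So $I|_{Z'}$, which is a
base change of this diagonal, is flat. The universal property of $Z$ gives
$Z'=Z$, which proves the claim.

By the claim, $Z_\cs$ is also the coarse space of $V(\ia^2)$. Let $R'\to R$ be a
square-zero extension of rings over $S$. \'Etale-locally, an $R$-point of
$Z_\cs$ lifts to $Z$, and then extends to an $R'$-point of the smooth stack $X$.
This extension lies in $V(\ia^2)$, so it maps to an $R'$-point of $Z_\cs$. Since
$Z_\cs$ is locally of finite presentation over $S$, as its smooth cover $Z$ is,
it follows that $Z_\cs$ is smooth over $S$. Hence so is $Z$.

Finally, the averaging projector vanishes on $\ia/\ia^2$, so the conormal spaces
have no invariants. By linear reductivity, neither do their duals.
\end{proof}

\begin{definition}
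The \emph{codimension of stackiness} $c(x)=c_{X/T}(x)$ is the rank at $x$ of the
normal bundle of the stratum through $x$.
\end{definition}

\begin{remark}\label{R:bound}
The function $c$ depends only on $X$ and the group $I$. It commutes with base
change in $S$, since the strata are smooth over $S$. If $I_{X/S}$ has finite
fibers, then the strata have non-negative relative dimension, and so
$c(x)\le\dim_x(X/S)$.
\end{remark}

The base in Proposition~\ref{P:smooth} is an arbitrary stack. The next proof
uses this freedom twice.

\begin{lemma}\label{L:blowup}
Let $Z\subset X$ be a closed substack of codimension $m\ge1$ that coincides with
a stratum near each of its points. Let $\widetilde X$ be the blow-up in $Z$,
mapped to $\Theta$ by the exceptional divisor $E$. If $y\in E$ is a geometric
point over $z\in Z$, then
\begin{enumerate}
\item the stabilizer of $y$ over $T\times\Theta$ has smaller order than $I_z$;
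\item $c_{\widetilde X/T\times\Theta}(y)<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $y$ is a line in the normal space at $z$, and this line is the fiber
of $\sO(E)$ at $y$. The stabilizer in (1) is therefore the subgroup of $I_z$
fixing the line pointwise. It is a proper subgroup by
Proposition~\ref{P:smooth}.

The stack $\widetilde X$ is smooth over $S\times\Theta$, and $E$ is its base
change to $S\times\B\Gm$. As $\bar Z:=Z_{\cs/T}$ is representable over $T$,
Remark~\ref{R:bound} gives
\[
c_{\widetilde X/T\times\Theta}(y)=c_{E/T\times\B\Gm}(y)
=c_{E/\bar Z\times\B\Gm}(y).
\]
Now $E\to Z$ is a projective bundle and $Z\to\bar Z$ is a gerbe. So $E$ is
smooth of relative dimension $m-1$ over $\bar Z$, with finite relative inertia.
The bound in Remark~\ref{R:bound}, with base $\bar Z$, gives (2).
\end{proof}

\begin{proposition}\label{P:usc}
Each $x\in|X|$ has an open neighborhood in which $c=c(x)$ on the stratum through
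$x$ and $c<c(x)$ elsewhere.
\end{proposition}
\begin{proof}
We use induction on the order of $I_x$, for all $X\to T\to S$ simultaneously.
Shrink $X$ so that the stratum $Z$ through $x$ is closed of constant codimension
$m$. If $m=0$, then $Z$ is open and we are done. Otherwise blow up $Z$. By
Lemma~\ref{L:blowup}(1), the induction hypothesis applies to $\widetilde X$ over
$T\times\Theta$ at every point of $E$. By Lemma~\ref{L:blowup}(2), we get
$c_{\widetilde X/T\times\Theta}<m$ on a neighborhood of $E$. Since the blow-up
is proper, this neighborhood contains the preimage of a neighborhood of $Z$. On
$\widetilde X\smallsetminus E=X\smallsetminus Z$ the inertia over
$T\times\Theta$ is $I$, so the two codimension functions agree there.
\end{proof}

\section{Divisorialification}\label{S:div}

We now apply the previous section to $X\to T\times\Theta^n\to S\times\Theta^n$,
where $(X,D)$ is a standard pair. Following \cite{BR}, we call
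$c_{X/T\times\Theta^n}$ the \emph{divisorial index}. It vanishes identically if
and only if the strata of $K$ are open, that is, if and only if the pair is
divisorial.

\begin{theorem}\label{T:div}
If the divisorial index of $(X,D)$ is at most $d$, then a sequence of at most
$d$ smooth ordinary blow-ups makes the pair divisorial. The sequence does not
depend on $d$, and is functorial for the morphisms listed in Theorem~\ref{T:B}.
\end{theorem}
\begin{proof}
Suppose that the index is at most $m$, where $m\ge1$. By
Proposition~\ref{P:usc}, the locus where it equals $m$ is closed, and coincides
with a stratum of $K$ near each of its points. This makes it a closed substack
$Z$, which is smooth over $S\times\Theta^n$ by Proposition~\ref{P:smooth}. So
$Z$ is the center of a smooth ordinary blow-up, and the strict transforms of the
$D^i$ are their pull-backs. The new index is less than $m$ on the exceptional
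divisor by Lemma~\ref{L:blowup}, and is unchanged elsewhere. We do this for
$m=d,d-1,\dots,1$.

For functoriality, it suffices to see that the strata of $K$ pull back, locally,
to the strata of the corresponding group $K'$ on $X'$. For a base change or a
stabilizer preserving morphism, $K'$ is the pull-back of $K$. For a tame gerbe
$f\colon X'\to X$, the map $K'\to f^*K$ is a torsor under the finite locally
free group $I_{X'/X}$. Hence, after any base change, $K'$ is flat if and only if
$f^*K$ is, and their ranks differ by a factor that is locally constant on $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Take $T=S$. The divisorial index is at most $d$ by Remark~\ref{R:bound}, applied
with base $S$. Now use Theorem~\ref{T:div} and Lemma~\ref{L:rig}.
\end{proof}

\section{Charts and types for faithful pairs}\label{S:charts}

In this section $(X,D)$ is faithful, so $I$ is a closed subgroup of
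$\Gm^n\times X$. Let $e_1,\dots,e_n$ be the standard characters of $\Gm^n$. A
finite subgroup of $\Gm^n$ over a field is the common kernel of a lattice of
characters, so we may regard it as defined over $\ZZ$. All finite subgroups of
tori below are of this form.

\begin{definition}
The \emph{fixed locus} $X^C$ of a finite subgroup $C\subset\Gm^n$ is the closed
substack representing the condition $C\subset I$.
\end{definition}

This condition is closed because $C$ is finite and free. Fixed loci commute with
base change, with stabilizer preserving morphisms and with passage to patches.
If $e_i|_C$ is non-trivial, then $X^C\subset D^i$.

\subsection{Charts}
A \emph{diagonal pair} is a standard pair of the following form. The stack is
$[\A^m/G]$, where a finite subgroup $G\subset\Gm^n$ acts on the coordinates by
characters $a_1,\dots,a_m$, called their \emph{weights}. For each $i$, either
$D^i$ is a coordinate hyperplane of weight $e_i|_G$, or $D^i$ is empty and
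$e_i|_G$ is trivial. The coordinates that define components are called
\emph{marked}. Their weights generate the character group $A$ of $G$.

On a diagonal pair, the fixed locus of $C$ is empty unless $C\subset G$. In that
case it is cut out by the coordinates whose weights are non-trivial on $C$.

\begin{lemma}\label{L:chart}
Every point of $X$ lifts to a point $x$ of a patch $X'$ that has an \'etale
stabilizer preserving morphism $q\colon X'\to[\A^m_{S'}/G]$ to a diagonal pair,
compatible with the divisors, such that $G$ is the stabilizer of $x$.
\end{lemma}
\begin{proof}
Start with a patch $X'$ with affine coarse space, and let $P\to X'$ be the
$\Gm^n$-torsor associated with the $\sO(D^i)$. By faithfulness, $P$ is an
algebraic space. It is affine by (P2) and Serre's criterion
\cite[Theorem~8.7]{Ryd15}. Thus $P$ is the spectrum of a smooth $\ZZ^n$-graded
algebra over $S'$, and $D^i$ is cut out by a function $x_i$ of degree $e_i$.
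Invert those $x_i$ for which $x\notin D^i$.

Let $p$ be a geometric point of $P$ over $x$. Its stabilizer $G$ is the common
kernel of the lattice $L$ generated by the degrees of the homogeneous functions
that do not vanish at $p$. After inverting finitely many of these functions, we
have homogeneous units $u_1,\dots,u_n$ whose degrees form a basis of $L$. They
define an equivariant map $u\colon P\to\Gm^n/G$. Hence $X'=[U/G]$ with
$U=u^{-1}(1)$, and we may translate $p$ into $U$.

The map $u$ restricts to an isomorphism on the orbit of $p$, whereas the $x_i$
with $x\in D^i$ vanish on this orbit. Since these $dx_i$ are linearly
independent at $p$, they remain so together with $du_1,\dots,du_n$. Therefore
$U$ is smooth at $p$, and we can complete these $x_i$ to a system of homogeneous
\'etale coordinates on $U$ at $p$. After shrinking $X'$, we obtain a
representable \'etale morphism $q$.

The map from $I_{X'}$ to the pull-back of the inertia of the target is a base
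change of the diagonal of $q$, so it is an open immersion. It is an isomorphism
at $x$, where both groups are $G$. The complement of its image is finite over
$X'$, and so it disappears when we shrink $X'$ around $x$.
\end{proof}

We call such a morphism $q$ a \emph{chart centered at} $x$.

\subsection{Types}
Let $a_1,\dots,a_m$ generate a finite abelian group $A$. As in \cite{Ber}, call
$a_j$ \emph{independent} if
$\langle a_j\rangle\cap\langle a_k:k\ne j\rangle=0$, and \emph{dependent}
otherwise. Members equal to zero are independent and do not affect the others.
If $A'$ is the subgroup generated by the dependent members, then
\begin{equation}\label{E:split}
A=A'\oplus\bigoplus_{a_j\text{ independent}}\langle a_j\rangle .
\end{equation}
In particular, there is never exactly one dependent member.

\begin{definition}
Let $x\in|X|$ have stabilizer $G$. The \emph{weights at $x$} are the characters
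of $G$ on the normal space of $X^G$ at $x$, counted with multiplicity. Let
$H\subset G$ be the common kernel of the independent weights. The \emph{type} of
$x$ is the subgroup $H\subset\Gm^n$ together with the multiset of dependent
weights, restricted to $H$. Its \emph{rank} is the number of dependent weights.
Its \emph{support} is the set of $i$ such that $e_i|_H$ is non-trivial.
\end{definition}

Types can be read off from any chart. At a point $y$ of a diagonal pair, the
character group of the stabilizer is
\begin{equation}\label{E:generize}
A_y=A/\langle a_j:\text{the $j$th coordinate of $y$ is non-zero}\rangle,
\end{equation}
and the weights at $y$ are the non-zero images of the $a_j$. If $a_j$ is
independent, then so is its image, since the subgroup in \eqref{E:generize}
respects the decomposition
$A=\langle a_j\rangle\oplus\langle a_k:k\ne j\rangle$. A chart contains only
finitely many types, so the same holds for $X$ if it is quasi-compact.

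Let $x$ have type $\theta$, of rank $\nu$ and with group $H$. By
\eqref{E:split}, a chart centered at $x$ takes the form
\begin{equation}\label{E:product}
q\colon X'\to\sM_\theta\times\sR,\qquad
\sM_\theta=[\A^\nu_\ZZ/H],\qquad
\sR=S'\times\prod_j[\A^1/\mu_{r_j}].
\end{equation}
The components indexed by the support of $\theta$ come from $\sM_\theta$, and
the others come from $\sR$. The diagonal pair $\sM_\theta$, with components
indexed by the support, depends only on $\theta$. We call it the \emph{model} of
$\theta$.

\begin{lemma}\label{L:type}
Let $\theta$ be a type of maximal rank among those occurring on $X$. The points
of type $\theta$ form an open and closed substack $Z_\theta$ of $X^H$. In a
chart \eqref{E:product} centered at one of them, $Z_\theta$ is the preimage of
the origin $\B H\subset\sM_\theta$.
\end{lemma}
\begin{proof}
Consider a chart \eqref{E:product} centered at any point, of any type. By
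\eqref{E:generize}, the type is constant on the preimage of the origin of the
model, and this preimage is the fixed locus of the group of the model. Elsewhere
the rank is smaller, since a dependent weight becomes zero and independent
weights stay independent. Hence the set of points of type $\theta$ is closed in
$X$ and open in $X^H$.
\end{proof}

\section{Toric models}\label{S:toric}

In this section we improve a single model, using only operations that make sense
on every faithful pair.

\subsection{Stacky fans}
We recall the toric dictionary; see \cite{BCS}, and \cite[\S3]{Ber} for an
arbitrary base. For a finite subgroup $\Gamma\subset(\QQ/\ZZ)^n$, let
$\mu(\Gamma)\subset\Gm^n$ be the common kernel of the characters in $\ZZ^n$ that
annihilate $\Gamma$. This is a bijection onto the finite subgroups of $\Gm^n$,
and it respects inclusions and coordinate projections.

A \emph{stacky fan} $\Sigma$ is a simplicial fan in a lattice $N$, with a
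non-zero lattice vector $b_\rho$ on each ray $\rho$. We identify a cone with its
set of rays. Our maximal cones $\sigma$ have full dimension, so the basis
$(b_\rho)_{\rho\in\sigma}$ embeds
$\Gamma_\sigma=N/\sum_{\rho\in\sigma}\ZZ b_\rho$ in $(\QQ/\ZZ)^\sigma$. The
toric stack $X_\Sigma$ is covered by the open substacks
$X_\sigma=[\A^\sigma/\mu(\Gamma_\sigma)]$, and has a divisor $D_\rho$ for each
ray.

Taking the $r$th root of $D_\rho$ replaces $b_\rho$ by $rb_\rho$. Blowing up
$V(\tau)=\bigcap_{\rho\in\tau}D_\rho$, for a cone $\tau$ with at least two rays,
gives the \emph{star subdivision} of $\tau$. This adds a ray $\varepsilon$ with
$b_\varepsilon=\sum_{\rho\in\tau}b_\rho$, and replaces each maximal cone
containing $\tau$ by the cones obtained from it by exchanging one ray of $\tau$
for $\varepsilon$.

\subsection{Centers as fixed loci}
Fix a model $\sM=[\A^\nu/H]$ with $\nu\ge2$. It is the toric stack of a single
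cone: the $b_\rho$ are the standard basis of $\ZZ^\nu$, and $N\supset\ZZ^\nu$ is
the lattice with $H=\mu(N/\ZZ^\nu)$. Let $\Sigma$ be obtained from this cone by
star subdivisions and by roots of added rays. We call the $\nu$ original rays
\emph{old} and the added rays \emph{new}. A ray is \emph{marked} if $D_\rho$ is
a component of the divisor; all new rays are marked. By Lemma~\ref{L:rig}(1),
the pair $X_\Sigma$ is faithful, so each $X_\sigma$ is a diagonal pair.

\begin{lemma}\label{L:cyclic}
Let $\tau$ be a cone of $\Sigma$ containing a lattice point
$v=\sum_{\rho\in\tau}t_\rho b_\rho$ with $0<t_\rho<1$ for all $\rho\in\tau$. Put
$t_\rho=0$ for $\rho\notin\tau$, and let $C=\mu(\langle t\rangle)$, where $t$ is
the class modulo $\ZZ$ of the vector $(t_\rho)_{\rho\ \mathrm{marked}}$. Then
$X_\Sigma^C=V(\tau)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a maximal cone. If $\tau\subset\sigma$, then $C$ is the subgroup
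of $\mu(\Gamma_\sigma)$ defined by the class of $v$. It acts non-trivially
exactly on the coordinates in $\tau$, so $X_\sigma^C=V(\tau)\cap X_\sigma$.

Conversely, suppose that $X_\sigma^C$ is non-empty. Then $C$ lies in the image
of $\mu(\Gamma_\sigma)$. So there is a lattice point $w=\sum s_\rho b_\rho$,
with $0\le s_\rho<1$ and $s_\rho=0$ outside $\sigma$, such that $s_\rho=t_\rho$
for every marked $\rho$. Thus
\[
v-w=\sum_{\rho\text{ unmarked}}(t_\rho-s_\rho)\,b_\rho .
\]
Unmarked rays are old, so this is the expansion of $v-w$ in the standard basis
of $\ZZ^\nu$. Since $\sM$ is faithful, an element of $N/\ZZ^\nu$ whose marked
coordinates vanish is zero. Hence all $t_\rho-s_\rho$ are integers, and
therefore zero. It follows that $\tau\subset\sigma$.
\end{proof}

\subsection{Programs}
Suppose that a faithful pair has just been blown up once. We call the
exceptional divisor, and all components created later, \emph{new}. A
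\emph{program} is a finite list of instructions of the following two kinds:
\begin{itemize}
\item take the root of a specified order of a specified new component;
\item blow up the fixed locus of a specified finite subgroup $C$ of the torus
indexed by the current components, where $e_i|_C$ is non-trivial for some new
component $i$.
\end{itemize}
All centers of a program lie in new components, and hence over the center of the
first blow-up. The subdivisions in the next proof follow
\cite[Algorithm~A]{Ber}, except that the choices may be arbitrary and unmarked
rays are allowed.

\begin{proposition}\label{P:toric}
There is a program which, applied to the blow-up of $\sM$ at the origin, gives a
sequence of star subdivisions and roots with the following property. In every
$X_\sigma$ of the final fan, at most $\nu-1$ coordinates have dependent weights.
\end{proposition}
\begin{proof}
Let $p_\rho$ be the primitive vector of $N$ on $\rho$. The \emph{multiplicity}
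of a maximal cone $\sigma$ is the index of $\sum_{\rho\in\sigma}\ZZ p_\rho$ in
$N$. Its \emph{complexity} is the pair (number of old rays, multiplicity),
ordered lexicographically. Roots do not change complexities.

After the first blow-up, every maximal cone $\sigma$ contains a new ray
$\delta$. Suppose that, in the basis $(p_\rho)_{\rho\in\sigma}$, all vectors of
$N$ have integral $p_\delta$-coordinate. Then $\Gamma_\sigma$ is the product of
a subgroup of the $\delta$th factor of $(\QQ/\ZZ)^\sigma$ and a subgroup of the
remaining factors. So the weight of the $\delta$th coordinate is independent. If
this integrality holds for all $\sigma$ and all new $\delta\in\sigma$, we stop.

Otherwise, reducing coordinates modulo $\ZZ$ gives a cone $\tau$ containing a
new ray, and a lattice point
\[
v=\sum_{\rho\in\tau}s_\rho p_\rho,\qquad 0<s_\rho<1 .
\]
The cone $\tau$ has at least two rays, since the $p_\rho$ are primitive. Write
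$\ell v=\sum_{\rho\in\tau}k_\rho b_\rho$ with integers $0<k_\rho<\ell$, and take
the $k_\rho$th root of each new $\rho\in\tau$. We then have
\[
\ell v=\sum_{\rho\in\tau\text{ new}}b_\rho
+\sum_{\rho\in\tau\text{ old}}k_\rho b_\rho .
\]
Now star subdivide the smallest cone containing $v$, and repeat until this cone
is a ray. If $\varepsilon_j$ is the $j$th ray added, then by induction
\[
\ell v=b_{\varepsilon_j}
+\sum_{\rho\in\tau\text{ old}}\max(k_\rho-j,0)\,b_\rho .
\]
So the repetition ends. At each stage the non-zero coefficients of $v$ lie
strictly between $0$ and $1$, and one of them belongs to a new ray. By
Lemma~\ref{L:cyclic}, each subdivision is given by an instruction of the second
kind.

A maximal cone that does not contain $\tau$ is not subdivided, since each cone
subdivided after $\tau$ contains some $\varepsilon_j$. Let $\sigma\supset\tau$
be a maximal cone, and consider one of the pieces into which it is finally cut.
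Suppose that this piece retains all old rays of $\sigma$. Then it arose by
exchanging a new ray $\rho\in\tau$ for $\varepsilon_1$, then $\varepsilon_1$ for
$\varepsilon_2$, and so on. It is therefore $\sigma$ with $\rho$ exchanged for
the ray through $v$, and its multiplicity is at most $s_\rho$ times that of
$\sigma$. All other pieces have fewer old rays than $\sigma$.

Thus we have replaced at least one maximal cone, and each replaced cone has been
cut into finitely many cones of smaller complexity. Complexities are
well-ordered, so by K\"onig's lemma this can happen only finitely many times.
\end{proof}

\section{Functorial destackification}\label{S:destack}

We first make some choices that do not depend on any stack. The \emph{shape} of
a type is obtained by deleting the indices outside its support and renumbering
the others in increasing order. There are countably many shapes. Fix a total
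order on them that refines the order by rank. For each shape of positive rank,
fix a program for its model as in Proposition~\ref{P:toric}.

We order types first by shape and then lexicographically by support. The program
of a shape gives a program for each type of that shape: undo the renumbering,
and let the groups $C$ be trivial in the factors of the deleted indices. Neither
the order nor the programs are affected by inserting empty components.

\begin{proof}[Proof of Theorem~\ref{T:B}]
\emph{Step 1: reduction to faithful pairs.}
The stack $X$ is quasi-compact, so its divisorial index is bounded by
Proposition~\ref{P:usc}. By Theorem~\ref{T:div}, we may assume that $(X,D)$ is
divisorial. By Lemma~\ref{L:rig}, it then suffices to construct a sequence for
the faithful pair on $X_{\rig/T}$ and to pull it back to $X$. Indeed, the end of
the pulled-back sequence is a gerbe over a faithful pair, which is its total
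rigidification and has the same coarse pair.

The formation of $X_{\rig/T}$ commutes with base change. Let $f\colon X'\to X$
be smooth and stabilizer preserving, or a tame gerbe. Then $I'\to f^*I$ is an
epimorphism and $K'$ is the preimage of $f^*K$, so $I'/K'=f^*(I/K)$. Hence
$X'_{\rig/T}\to X_{\rig/T}$ is smooth and stabilizer preserving. We may thus
assume that $(X,D)$ is faithful, and need only prove functoriality for base
changes and smooth stabilizer preserving morphisms.

\smallskip
\emph{Step 2: reduction to rank zero.}
Let $\theta$ be the largest type occurring on $X$, and suppose that its rank
$\nu$ is positive. Blow up $Z_\theta$ and run the program of $\theta$. We call
this a \emph{round}. It changes nothing outside $Z_\theta$.

Consider a chart $X'\to\sM_\theta\times\sR$ centered at a point of $Z_\theta$.
We claim that over $X'$ the round is the pull-back of the toric sequence of
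Proposition~\ref{P:toric}. For the first blow-up this is Lemma~\ref{L:type}.
Suppose that the claim holds up to some stage, so that the current stack over
$X'$ is \'etale and stabilizer preserving over $X_\Sigma\times\sR$. For a root
there is nothing to check. The group $C$ of a blow-up instruction is trivial in
the factors belonging to $\sR$, so
\[
(X_\Sigma\times\sR)^C=X_\Sigma^C\times\sR .
\]
Fixed loci commute with stabilizer preserving morphisms, and the claim follows.

In particular, a round consists of smooth stacky blow-ups. At its end, each
point over $Z_\theta$ lies in a chart with target $X_\sigma\times\sR$, where at
most $\nu-1$ coordinates have dependent weights. By \eqref{E:generize}, such a
point has rank less than $\nu$. So the round removes one of the finitely many
types of rank $\nu$, and creates only types of smaller rank. After finitely many
rounds, all points have rank zero.

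Base changes and smooth stabilizer preserving morphisms preserve types and fixed
loci. If $\theta$ occurs on the source of such a morphism, then it is the
largest type there, and the round pulls back to the round of the source. If it
does not occur, then all centers of the round, including those of the roots,
pull back to empty ones. Hence the sequence of rounds is functorial.

\smallskip
\emph{Step 3: pairs of rank zero.}
Now every point is the center of a chart
\[
q\colon X'\to S'\times\prod_j[\A^1/\mu_{r_j}].
\]
The marked weights generate the character group, so $r_j=1$ for each unmarked
coordinate $x_j$. The coarse space of the target is affine space with
coordinates $x_j^{r_j}$. By (P4), $X'_\cs$ is \'etale over this affine space,
and $X'$ is obtained from $X'_\cs$ by taking the $r_j$th roots of the marked
coordinate hyperplanes. These hyperplanes are the schematic images of the
components of $D$. Together with (P1), this shows that $(X_{\cs/T},D_{\cs/T})$
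is a standard pair.

The order of the root along $D^i$ is the order of $e_i$ on the stabilizer. It is
a locally constant function on $D^i$. To make it constant, take each of the
present components $D^i$ in turn, and for $r=2,3,\dots$ blow up the open and
closed part of $D^i$ where the order is $r$. These finitely many blow-ups only
relabel the divisor, and they are functorial. Afterwards the preimage of
$D^i_{\cs/T}$ is $r_iD^i$ for a single integer $r_i$. This defines a morphism
from $X$ to the corresponding iterated root stack of $X_{\cs/T}$, and we have
just seen that it is an isomorphism on charts.
\end{proof}

\end{document}
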